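\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[Conformal vector fields on lcK manifolds]{Conformal vector fields on lcK manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of A.~Moroianu and M.~Pilca: on a compact lcK manifold, conformal vector fields preserve the Gauduchon metric, and they also preserve the complex structure unless the K\"ahler cover is flat or hyperk\"ahler. Kourganoff's splitting theorem, on which the original proof of the second statement rests, is replaced by Stokes' formula.
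\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of A.~Lichnerowicz \cite[\S 90]{l} asserts that the conformal vector fields of a compact K\"ahler manifold of complex dimension at least $2$ are Killing, and hence holomorphic. This note concerns the locally conformally K\"ahler (lcK) version of that theorem.

An lcK structure on a complex manifold $(M,J)$ is a conformal class $c$ of Hermitian metrics whose lift to the universal cover $\widetilde M$ contains a K\"ahler metric $g_K$. One calls $(\widetilde M,J,g_K)$ the K\"ahler cover. When $M$ is compact, $c$ has a preferred representative up to scale, the Gauduchon metric \cite{g84}.

Answering a question of A.~Moroianu and L.~Ornea \cite{mo}, who had treated Vaisman manifolds, A.~Moroianu and M.~Pilca \cite{mp} proved two results about a conformal vector field $\xi$ on a compact lcK manifold. The first (Theorem~\ref{thmkilling} below) is that {\em $\xi$ is Killing for the Gauduchon metric, and its lift is homothetic for $g_K$}. The second (Theorem~\ref{thmhol} below) is that {\em $\xi$ is holomorphic, unless $g_K$ is flat or hyperk\"ahler}. Both exceptions occur \cite[Remark 2.4 (ii)]{mo}.

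The main difficulty lies in the second result, when $g_K$ has reducible holonomy. As $g_K$ is in general incomplete, the global de Rham theorem does not apply. The proof in \cite{mp}, of which an account is also given in \cite{ov}, invokes the theorem of M.~Kourganoff \cite[Theorem 1.5]{k}: if $M$ is not globally conformally K\"ahler and $g_K$ is reducible and non-flat, then $\widetilde M$ is the product of a Euclidean space and an irreducible manifold. An analysis of the action of $\pi_1(M)$ on this product then shows that $\xi$ has no Euclidean component. B.~Flamencourt and A.~Moroianu \cite{fm} later obtained the latter fact without the K\"ahler assumption, again starting from Kourganoff's theorem. That theorem has a second proof, by B.~Flamencourt and A.~Zeghib \cite{fz}, which like the first goes through the structure theory of foliations with a transverse similarity structure.

We prove both results of \cite{mp} without any global splitting of $\widetilde M$. Apart from the existence and uniqueness of the Gauduchon metric, which the first statement presupposes, we only use textbook facts, recalled in Section~\ref{secprel}.

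Here is the strategy. Everything is read off from the tensor $A:=\Lie_\xi J$. For the first theorem we start, as in \cite{mp}, by showing that the divergence of $\xi$ is harmonic on the K\"ahler cover. We get this from the type decomposition of a closed $2$-form (Proposition~\ref{propharm}). The maximum principle and the uniqueness of the Gauduchon metric then finish the proof.

For the second theorem, the new ingredient is Proposition~\ref{propflat}: {\em if a $\pi_1(M)$-invariant parallel distribution has an invariant section with positive divergence, then its orthogonal complement is flat}. Suppose that $A\neq0$. The tensor $A$ is parallel and its image is hyperk\"ahler. Applied to the vector field $JA\xi$, the proposition shows that the kernel of $A$ is flat. Thus $g_K$ is Ricci-flat, and Bochner's formula makes the Lee form of the Gauduchon metric parallel. If the kernel of $A$ is non-zero, we project the Lee vector field onto it and apply the proposition once more, to find that the image of $A$ is flat too.

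\section{Preliminaries}\label{secprel}

Throughout, $(M,J,c)$ is a compact connected lcK manifold of real dimension $n=2m\geq4$, which may be globally conformally K\"ahler. (For $n=2$ there is no distinguished Gauduchon metric, and conformal vector fields are trivially holomorphic.) We put $\Gamma:=\pi_1(M)$ and identify tensors on $M$ with $\Gamma$-invariant tensors on $\widetilde M$.

Since $m\geq 2$, two conformally related K\"ahler metrics on $(\widetilde M,J)$ differ by a constant factor. Hence $\Gamma$ acts by holomorphic homotheties of $g_K$, and preserves the Levi-Civita connection $\nabla$ of $g_K$. The divergence $\dive V:=\tr(\nabla V)$ of a $\Gamma$-invariant vector field $V$ is therefore a function on $M$.

Given $g\in c$, write $g_K=e^{2\varphi}g$ on $\widetilde M$. The closed $1$-form $\theta:=\di\varphi$ is $\Gamma$-invariant and is called the {\em Lee form} of $g$. By a theorem of P.~Gauduchon \cite{g84}, there is a metric $g_0\in c$, unique up to a constant factor, whose Lee form $\theta_0$ satisfies $\delta^{g_0}\theta_0=0$. This is the {\em Gauduchon metric}. Let $T$ be the vector field $g_0$-dual to $\theta_0$. As $\theta_0$ is coclosed, the conformal change formulas \cite[Theorem 1.159]{besse} take the form
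\begin{align}
\nabla_XY&=\nabla^{g_0}_XY+\theta_0(X)Y+\theta_0(Y)X-g_0(X,Y)T,\label{conn}\\
\Ric^{g_K}&=\Ric^{g_0}-(n-2)\big(\nabla^{g_0}\theta_0-\theta_0\otimes\theta_0+|T|_{g_0}^2\,g_0\big).\label{ric}
\end{align}
As $\theta_0$ is closed and coclosed, Bochner's formula gives
\begin{equation}\label{bochner}
\int_M\big(|\nabla^{g_0}T|^2_{g_0}+\Ric^{g_0}(T,T)\big)\,\vol_{g_0}=0.
\end{equation}

We also need two local facts. First, let $E$ be a parallel distribution on a Riemannian manifold, complete or not, and let $F:=E^\perp$. Then every point has a neighbourhood which is the Riemannian product of an integral manifold of $E$ and one of $F$ \cite[Ch.~IV, \S5]{kn}. The curvature tensor is thus the sum $R_E+R_F$ of its restrictions to $E$ and $F$, and the function $|R_F|$ is constant along the leaves of $E$. We call $F$ {\em flat} if $R_F=0$.

Second, a K\"ahler manifold is {\em hyperk\"ahler} if it carries a parallel orthogonal complex structure anticommuting with $J$, and such a manifold is Ricci-flat \cite[Ch.~14]{besse}.

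\section{The conformal factor on K\"ahler manifolds}

This section is local. The harmonicity statement below is \cite[Proposition 3.1]{mp}, where it is derived from the K\"ahler identities.

\begin{prop}\label{propharm}
Let $\xi$ be a vector field on a K\"ahler manifold $(N,J,g)$ of complex dimension $m\geq2$, such that $\Lie_\xi g=2fg$ for some function $f$. Then $A:=\Lie_\xi J$ is skew-symmetric and anticommutes with $J$, and $f$ is harmonic.
\end{prop}

\begin{proof}
Differentiating $J^2=-\Id$ and $\Omega:=g(J\cdot,\cdot)$ along $\xi$, we find $AJ=-JA$ and
$$\Lie_\xi\Omega=2f\Omega+\sigma,\qquad\text{where }\sigma:=g(A\cdot,\cdot).$$
So $\sigma$ is a $2$-form, that is, $A$ is skew-symmetric. Moreover $\sigma(J\cdot,J\cdot)=-\sigma$, which means that $\sigma=\sigma^{2,0}+\sigma^{0,2}$. The $(2,1)$-component of the equation $\di(\Lie_\xi\Omega)=0$ is therefore
$$2\,\partial f\wedge\Omega+\bar\partial\sigma^{2,0}=0.$$
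Applying $\bar\partial$ gives $\bar\partial\partial f\wedge\Omega=0$, and hence $\bar\partial\partial f\wedge\Omega^{m-1}=0$. The last form is a non-zero constant multiple of $(\Delta f)\,\Omega^m$.
\end{proof}

\section{Conformal vector fields and the Gauduchon metric}

We can now prove the first result, which is \cite[Theorem 5.1]{mp}. The closing appeal to uniqueness is noted for holomorphic fields in the introduction of \cite{mp}, and is used in the present form in \cite{fm}.

\begin{theorem}\label{thmkilling}
Let $\xi$ be a conformal vector field on a compact lcK manifold $(M,J,c)$. Then its lift to the K\"ahler cover is homothetic for $g_K$, and $\xi$ is Killing for the Gauduchon metric $g_0$.
\end{theorem}

\begin{proof}
On $\widetilde M$ we have $\Lie_\xi g_K=2fg_K$, with $f=\frac1n\dive\xi$. The function $f$ descends to the compact manifold $M$, so it attains its maximum. It is $g_K$-harmonic by Proposition~\ref{propharm}, hence constant by the maximum principle. This is the first assertion.

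Let $\psi_t$ denote the flow of $\xi$, on $M$ and on $\widetilde M$. Then $\psi_t^*g_K=e^{2ft}g_K$, so pulling back the relation $g_K=e^{2\varphi}g_0$ gives
$$g_K=e^{2(\varphi\circ\psi_t-ft)}\,\psi_t^*g_0.$$
Thus the Lee form of $\psi_t^*g_0\in c$ is $\psi_t^*\theta_0$, which is coclosed for $\psi_t^*g_0$. By the uniqueness of the Gauduchon metric, $\psi_t^*g_0$ is a constant multiple of $g_0$. The two metrics give $M$ the same volume, so they are equal.
\end{proof}

\section{Holomorphicity}

We begin with a flatness criterion. Its proof uses a classical device, familiar from the conformal invariance of the $L^{n/2}$-norm of the Weyl tensor: a suitable power of the curvature compensates for the scaling of the volume form.

\begin{prop}\label{propflat}
Let $\mathrm T\widetilde M=E\oplus F$ be an orthogonal splitting into $\Gamma$-invariant, $\nabla$-parallel distributions. If $E$ has a $\Gamma$-invariant section $V$ with $\dive V>0$ everywhere, then $F$ is flat.
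\end{prop}

\begin{proof}
Consider the $n$-form
$$\mu:=|R_F|^{m}\,\vol_{g_K},$$
where the curvature and its norm are those of $g_K$. It is of class $C^1$, because $m\geq2$. If $\gamma\in\Gamma$ satisfies $\gamma^*g_K=\lambda^2g_K$, then $\gamma^*|R_F|=\lambda^{-2}|R_F|$ and $\gamma^*\vol_{g_K}=\lambda^{2m}\vol_{g_K}$. Hence $\mu$ descends to $M$. Since $|R_F|$ is constant along the leaves of $E$, we have $\Lie_V\mu=(\dive V)\mu$. By Stokes' formula,
$$\int_M(\dive V)\,\mu=\int_M\di(V\lrcorner\,\mu)=0.$$
As $\dive V>0$ and $\mu\geq0$, this forces $\mu=0$.
\end{proof}

The second result, \cite[Theorem 6.2]{mp}, follows by applying this criterion twice.

\begin{theorem}\label{thmhol}
Let $\xi$ be a conformal vector field on a compact lcK manifold $(M,J,c)$ whose K\"ahler cover is neither flat nor hyperk\"ahler. Then $\xi$ is holomorphic.
\end{theorem}

\begin{proof}
We suppose that $A:=\Lie_\xi J$ is not identically zero, and show that $g_K$ is hyperk\"ahler or flat.

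By Theorem~\ref{thmkilling}, the flow $\psi_t$ of $\xi$ preserves $\nabla$. Each $\psi_t^*J$ is thus $\nabla$-parallel, and so is $A$. Moreover $A$ is $\Gamma$-invariant and, by Proposition~\ref{propharm}, it is skew-symmetric and anticommutes with $J$. Consequently
$$\mathrm T\widetilde M=E\oplus F,\qquad E:=\mathrm{Im}\,A,\qquad F:=\mathrm{Ker}\,A,$$
is an orthogonal splitting into parallel distributions, invariant under $\Gamma$ and $J$. On $E$, the parallel symmetric endomorphism $-A^2$ is positive definite and commutes with $A$ and $J$. Hence $A(-A^2)^{-1/2}$ is a parallel orthogonal complex structure on $E$ anticommuting with $J$, and the leaves of $E$ are hyperk\"ahler.

\medskip
\noindent{\bf Step 1.} {\em The distribution $F$ is flat.}
The vector field $V:=JA\xi$ is a $\Gamma$-invariant section of $E$. Put $S:=\nabla\xi$. Since $J$ and $A$ are parallel, $\nabla V=JAS$ and
$$AX=[\xi,JX]-J[\xi,X]=(JS-SJ)X$$
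for every vector field $X$. It follows that $\tr(A^2)=\tr(AJS)-\tr(ASJ)=-2\tr(JAS)$. As $A$ is skew-symmetric and nowhere zero, we obtain
\begin{equation}\label{divV}
\dive V=-\tfrac12\tr(A^2)>0,
\end{equation}
and Proposition~\ref{propflat} applies.

\medskip
\noindent{\bf Step 2.} {\em We have $\nabla T=a\,\Id$ for some constant $a>0$.}
By Step 1, $g_K$ is locally the product of a hyperk\"ahler metric and a flat one, so it is Ricci-flat. Evaluating \eqref{ric} on $(T,T)$ gives
$$\Ric^{g_0}(T,T)=(n-2)\,g_0(\nabla^{g_0}_TT,T)=\tfrac{n-2}{2}\,T\big(|T|_{g_0}^2\big).$$
This function has integral zero on $(M,g_0)$, because $\delta^{g_0}\theta_0=0$. By \eqref{bochner}, $\nabla^{g_0}T=0$. So $a:=|T|_{g_0}^2$ is constant, and \eqref{conn} reduces to $\nabla_XT=aX$. If $a$ were zero, $g_K$ would be a constant multiple of $g_0$, and \eqref{divV} would contradict the divergence theorem on $(M,g_0)$.

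\medskip
\noindent{\bf Step 3.} {\em Conclusion.}
If $F=0$, then $E=\mathrm T\widetilde M$ and $g_K$ is hyperk\"ahler. Otherwise, let $P$ be the orthogonal projection onto $F$, which is parallel and $\Gamma$-invariant. Then $PT$ is a $\Gamma$-invariant section of $F$, and
$$\dive(PT)=\tr(aP)=a\,\mathrm{rank}\,F>0.$$
Proposition~\ref{propflat}, with the roles of $E$ and $F$ exchanged, shows that $E$ is flat. Together with Step 1, this means that $g_K$ is flat.
\end{proof}

\begin{remark}
Several parts of this proof have antecedents. The passage from a parallel skew-symmetric endomorphism anticommuting with $J$ to a hyperk\"ahler structure is standard, and appears for irreducible holonomy in \cite[Lemma 2.1]{mo}. Identity \eqref{divV} is a pointwise form of the integration by parts which shows that Killing fields on compact K\"ahler manifolds are holomorphic. Step 2 is the usual Bochner argument for a special case of results of K.P.~Tod \cite{tod} and P.~Gauduchon \cite{g95} on Einstein--Weyl structures, and Tod's result is used for the same purpose in \cite{mp}. Step 3 plays the role of S.~Gallot's theorem that a reducible cone over a complete manifold is flat \cite[Proposition 3.1]{gallot}, which is invoked in \cite{mo} and in the final remark of \cite{mp}.
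\end{remark}

\end{document}
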